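\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Max Noether's theorem for complete intersection curves}
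\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many common zeros can $r$ linearly independent forms of degree $d$ have on an integral complete intersection curve of type $(d_1,\dots,d_m)$? For plane curves the answer is Max Noether's bound for the dimension of a linear series. We obtain the sharp bound for every type, every $d$ and every $r$, in characteristic zero or larger than all the $d_i$. It says that the smallest possible gonality sequence is obtained by concatenating the weight hierarchies of the affine cartesian codes of the same type. The main step is a version of the vertex-isoperimetric inequality of Harper and Bollob\'as--Leader for subspaces of a field extension. As applications we bound the genus of curves on complete intersection surfaces and the generalized Hamming weights of codes on complete intersection curves.
\end{abstract}

\maketitle

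\section{Introduction}

Let $2\le d_1\le\dots\le d_m$ be integers. Put $n:=d_1\cdots d_m$ and $n_i:=d_{i+1}\cdots d_m$, so that $n_0=n$ and $n_m=1$. \emph{All fields in this article have characteristic zero or larger than $d_m$.} Let $\FF$ be an algebraically closed field and let $C\subset\PP^{m+1}$ be an integral curve, possibly singular, which is the complete intersection of hypersurfaces of degrees $d_1,\dots,d_m$. We call $(d_1,\dots,d_m)$ the type of $C$ and write $R$ for its homogeneous coordinate ring. Our subject is the following problem.

\begin{question}\label{q:main}
Let $1\le r\le\dim R_d$. As $C$ runs through the curves of a given type, how many common zeros on $C$ can $r$ linearly independent elements of $R_d$ have?
\end{question}

Every line bundle on $C$ has the form $\cO_C(d)(-Z)$ with $Z$ effective. So the question amounts to finding the least degree of a line bundle with $r$ independent sections. For $r=2,3,\dots$ these degrees form the gonality sequence of $C$. Consider the numerical semigroup
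\begin{equation}\label{eq:Gamma}
\Gamma:=\langle\, n-n_1,\ n-n_2,\ \dots,\ n-n_m,\ n\,\rangle=\{0=\sigma_1<\sigma_2<\cdots\}.
\end{equation}
We prove in Theorem \ref{thm:main} that every torsion-free sheaf $\cL$ of rank one on $C$ satisfies
$$h^0(\cL)\ge r\quad\Longrightarrow\quad\deg\cL\ge\sigma_r,$$
and that a single smooth curve attains this bound for all $r$. The answer to Question \ref{q:main} is $dn-\sigma_r$. For type $(3,4)$, for instance, the numbers $\sigma_r$ are $0,8,11,12,16,19,20,22,\dots$.

For $m=1$ we have $\Gamma=\langle n-1,n\rangle$, and the result is the theorem stated by Noether \cite{N} and proved by Ciliberto \cite{Ci} and Hartshorne \cite{Ha}. For smooth complex curves of arbitrary type, the case $r=2$ is Lazarsfeld's bound $(d_1-1)d_2\cdots d_m$ for the gonality \cite[Exercise 4.12]{La}. The gonality was studied further by Basili \cite{Ba} and by Hotchkiss, Lau and Ullery \cite{HLU}, and other linear series on space curves were treated in \cite{CiL,ChC}. As far as we know, the literature contains no sharp bound for the whole gonality sequence of curves of arbitrary type.

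The same question for a cartesian product of sets of sizes $d_1,\dots,d_m$ was answered by Beelen and Datta \cite{BD}. Their numbers reappear here: the elements of $\Gamma$ in the interval $((d-1)n,dn]$ are the generalized Hamming weights of the affine cartesian code of degree $d$, increased by $(d-1)n$. For other zero-dimensional complete intersections, see \cite{CSS}. That problem is governed by the Eisenbud--Green--Harris conjecture, which was recently proved in characteristic zero in \cite{OAI}.

The argument of \cite{BD} rests on the Clements--Lindstr\"om theorem on shadows in a grid. For curves, shadows have to be replaced by neighbourhoods, and irreducibility becomes essential. We show that if a field $E=K[x_1,\dots,x_m]/(f_1,\dots,f_m)$ is a complete intersection of type $(d_1,\dots,d_m)$, then the map $V\mapsto V+x_1V+\dots+x_mV$ on its $K$-subspaces obeys the vertex-isoperimetric inequality of the $d_1\times\dots\times d_m$ grid (Corollary \ref{cor:field}). To prove this we enlarge the scalars to a division algebra, over which $E$ splits into $d_m$ parallel slices as a grid does.

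Three ideas in this construction come from \cite{OAI}: using commuting linear forms with coefficients in a division algebra, adding $b$-th powers two at a time by means of curves, and recording relations of high degree through covers defined by quadrics. The construction of \cite{OAI} concerns complex forms without common zeros and relies on topological $K$-theory. We need forms that do have common zeros, and we must keep track of the field over which these are defined. We therefore give a different, algebraic construction, and use no result of \cite{OAI}.

Section 2 collects facts on Hilbert polynomials over division algebras. Section 3 attaches a division algebra to one plane curve, and Section 4 combines many such curves to produce the slices. The isoperimetric inequality is proved in Section 5 and Question \ref{q:main} is answered in Section 6. Section 7 deals with codes.

\section{Hilbert polynomials over division algebras}

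Let $K$ be a field. A \emph{division $K$-algebra} is a division ring $\Delta$ whose centre contains $K$. It may have infinite dimension over its centre. Modules are left modules, and their dimensions are taken over the division algebra under consideration.

Let $X$ be a $K$-scheme of finite type. A \emph{$\Delta$-sheaf} on $X$ is a quasi-coherent, locally finitely generated module over $\Delta\otimes_K\cO_X$. Since polynomial rings over $\Delta$ are Noetherian, these form a Noetherian abelian category. We write $G^\Delta(X)$ for its Grothendieck group.

Let $K'/K$ be a finitely generated extension such that $\Delta\otimes_KK'$ is a domain, for example a purely transcendental one. This domain is Noetherian, so it has a division ring of fractions $\Delta_{K'}$, which is a division $K'$-algebra.

\begin{proposition}\label{prop:G}\
\begin{enumerate}
\item[(a)] For $Z\subset X$ closed, $G^\Delta(Z)\to G^\Delta(X)\to G^\Delta(X\setminus Z)\to0$ is exact.
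\item[(b)] If $X'\to X$ is a vector bundle, then $G^\Delta(X)\to G^\Delta(X')$ is onto.
\item[(c)] If $\PP$ is a product of projective spaces and $T$ is a finite commutative $K$-algebra, then $G^\Delta(\PP\times\Spec T)$ is generated by the sheaves $N\otimes_K\cO_\PP(\alpha)$, where $N$ is a finite-dimensional $\Delta\otimes_KT$-module.
\item[(d)] Let $X$ be projective over an integral affine $K$-variety $S$ with function field $K'$, and let $X'$ be the generic fibre. If $\Delta\otimes_KK'$ is a domain, then localization gives a surjection $G^\Delta(X)\to G^{\Delta_{K'}}(X')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is proved as for ordinary coherent sheaves. By (a) and Noetherian induction, (b) reduces to the surjectivity of $G_0(D)\to G_0(D[t])$ for a Noetherian ring $D$, which need not be commutative \cite[\S6, Theorem 8]{Q}. For (c), decompose $\PP$ into affine cells, apply (a) and (b), and resolve the closures of the cells by Koszul complexes. For (d), localization is exact, and a finitely generated graded module on the generic fibre is the localization of the module that its generators span over $S$.
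\end{proof}

Suppose that $X$ is a closed subscheme of $\PP^{r_1}\times\dots\times\PP^{r_s}\times\Spec T$, with $T$ as in (c). We call such a scheme \emph{embedded}. A $\Delta$-sheaf on $X$ comes from a finitely generated $\ZZ^s$-graded module. The dimensions of its graded pieces in large multidegrees are given by a polynomial in $s$ variables, the \emph{Hilbert polynomial} of the sheaf.

\begin{definition}
We denote by $\cH(\Delta,X)$ the additive group generated by the Hilbert polynomials of the $\Delta$-sheaves on $X$. In particular, $\cH(\Delta,T):=\cH(\Delta,\Spec T)\subset\ZZ$ is generated by the dimensions of the finite-dimensional $\Delta\otimes_KT$-modules.
\end{definition}

If there is a homomorphism $T\to T'$, then $\cH(\Delta,T')\subset\cH(\Delta,T)$. If $\Delta$ is also an algebra over an extension $K'$ of $K$, then $\cH(\Delta,X)=\cH(\Delta,X_{K'})$. We will therefore omit such base changes from the notation.

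\begin{lemma}\label{lem:rational}
Let $\kappa/K$ be a finite extension. Let $K'\subset\kappa'$ be finitely generated purely transcendental extensions of $K$ and $\kappa$ respectively, with $[\kappa':K']=c\,[\kappa:K]<\infty$. Then, for every finite commutative $K$-algebra $T$,
$$\cH(\Delta_{K'},\kappa'\otimes_KT)\subset c\,\cH(\Delta,\kappa\otimes_KT).$$
\end{lemma}

\begin{proof}
The extension $\kappa'/K'$ comes from a finite morphism between affine open subsets of affine spaces over $\kappa$ and $K$. By Proposition \ref{prop:G}(a), (b) and (d), the Grothendieck group on the left is generated by the localizations of the modules $N\otimes_\kappa\kappa'$, where $N$ is a $\Delta\otimes_K\kappa\otimes_KT$-module. Such a localization has dimension $c\dim N$.
\end{proof}

\section{A division algebra attached to a plane curve}

Let $b\ge2$ be invertible in $K$. A plane curve $Y$ is \emph{cyclic of degree $b$} if in some coordinates it has an equation $z^b=g(u,v)$, where the binary form $g$ is separable. Such a curve is smooth and geometrically integral. Its Hilbert polynomial is $P(j)=bj+1-\binom{b-1}{2}$. We put
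$$\Lambda:=\ZZ P(j)+\ZZ b.$$
A polynomial of degree at most one in $j$ can be written uniquely as $\alpha P(j)+\beta b$, where $\alpha$ and $\beta$ involve only the other variables. We define $\partial(\alpha P(j)+\beta b):=\beta$.

A \emph{quadratic cover} of a commutative graded algebra is a finite commutative algebra over it, obtained by adjoining variables of degree one subject to homogeneous relations of degree one or two. Quadratic covers are stable under composition and base change.

\begin{proposition}\label{prop:curve}
Let $Y$ be a cyclic plane curve of degree $b$ over $K$, with coordinate ring $D$, and let $\ell_1,\ell_2\in D_1$ have no common zero on $Y$. Let $\Delta$ be a division $K$-algebra with $\cH(\Delta,Y)\subset\Lambda$. Then there are a field $K'\supset K$, a division $K'$-algebra $\Delta'\supset\Delta$, a graded algebra $D'\supset K'\otimes_KD$ that is a quadratic cover of $K'[\ell_1,\ell_2]$, and a homomorphism of graded $K'[\ell_1,\ell_2]$-algebras
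$$\phi:D'\longrightarrow\Delta'[\ell_1,\ell_2]$$
with the following properties.
\begin{enumerate}
\item[(a)] The coefficients of the elements of $\phi(D')$ commute with $\Delta$.
\item[(b)] $\cH(\Delta',X)\subset\partial\,\cH(\Delta,Y\times X)$ for every embedded $K$-scheme $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The cover.} First, $\Delta\otimes_KD$ is a domain. Indeed, it is free over $\Delta[u,v]$, so the Hilbert polynomial of a nonzero graded left ideal has degree one. By hypothesis its leading coefficient is at least $b$. If right multiplication by a nonzero homogeneous element were not injective, then the leading coefficients for its kernel and its image would add up to at least $2b$. But their sum is $b$.

Write $g=c\,l_1\cdots l_b$, where the first nonzero coefficient of each linear form $l_i$ is $1$. Let $L/K$ be a finite Galois extension containing the coefficients of the $l_i$, the $b$-th roots of unity, and an element $\gamma$ with $\gamma^b=c$. Give variables $\rho_1,\dots,\rho_b$ degree $1/b$, and let $\widetilde D$ be the part of integral degree of
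$$L[u,v,\rho_1,\dots,\rho_b]/(\rho_1^b-l_1,\dots,\rho_b^b-l_b).$$
Eliminating $u$ and $v$ shows that $\widetilde D$ is the quotient of the $b$-th Veronese ring of $L[\rho_1,\dots,\rho_b]$ by linear forms. So it is generated in degree one and defined by relations of degree at most two. It is free over $L[u,v]$ on the $b^{b-1}$ monomials $\rho^\alpha$ with $0\le\alpha_i<b$ and $b\mid\sum\alpha_i$. We embed $D$ in $\widetilde D$ by $z=\gamma\rho_1\cdots\rho_b$.

An element $\tau\in\mathrm{Gal}(L/K)$ permutes the $l_i$. Let $G$ be the group of automorphisms of $\widetilde D$ that fix $D$, act on $L$ by some $\tau$, and are induced by $\rho_i\mapsto\epsilon_i\rho_{\tau(i)}$ with $\epsilon_i^b=1$. Every $\tau$ occurs. The elements with $\tau=1$ are given by the tuples $(\epsilon_i)$ with product $1$, modulo constant tuples. The basis monomials that they all fix are the powers of $\rho_1\cdots\rho_b$, so $\widetilde D^G=D$. At a geometric point of $\widetilde Y:=\Proj\widetilde D$ at most one $\rho_i$ vanishes. A tuple fixing the point therefore has $b-1$ equal entries, and is constant because its product is $1$. Hence $G$ acts freely, and $\widetilde Y\to Y$ is a $G$-torsor.

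Let $\mathbb A$ be the regular representation of $G$ over $K$, and let $\mathbb A^\circ$ be a nonempty invariant affine open subset on which $G$ acts freely. Put
$$\mathcal Y:=(\widetilde Y\times_K\mathbb A^\circ)/G,\qquad S:=(\Spec L\times_K\mathbb A^\circ)/G,\qquad K':=K(S).$$
Then $\mathcal Y$ is projective over $S$, and it is open in the vector bundle $(\widetilde Y\times_K\mathbb A)/G$ over $Y$. Its generic fibre over $S$ is $Y'=\Proj D'$, where $D':=(L(\mathbb A)\otimes_L\widetilde D)^G$. By Galois descent, $D'$ is a quadratic cover of $K'[\ell_1,\ell_2]$ and is free over $K'[u,v]$, and $\pi:Y'\to Y_{K'}$ is \'etale of degree $b^{b-2}$. The field $K'$ lies in $K(\mathcal Y)$, which is purely transcendental over $K(Y)$. Hence $\Delta\otimes_KK'$ is a domain, and we may put $\Delta_1:=\Delta_{K'}$.

By Proposition \ref{prop:G}(a), (b) and (d), pullback maps $G^\Delta(Y\times X)$ onto $G^{\Delta_1}(Y'\times X)$. Since $\pi$ is \'etale, the square of $\det\pi_*\cO_{Y'}$ is trivial. As $K_0=\ZZ\oplus\mathrm{Pic}$ for a smooth curve, the class of $\pi_*\cO_{Y'}$ equals $b^{b-2}$ up to torsion. By the projection formula, pullback multiplies Hilbert polynomials by $b^{b-2}$. Thus
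\begin{equation}\label{eq:cover}
\cH(\Delta_1,Y'\times X)=b^{b-2}\,\cH(\Delta,Y\times X).
\end{equation}

\textbf{Step 2: The division algebra.} By \eqref{eq:cover}, a $\Delta_1$-sheaf $\cM$ on $Y'$ has Hilbert polynomial
$$b^{b-2}\bigl(\rk\cM\cdot P(j)+\deg\cM\cdot b\bigr)$$
for certain \emph{integers} $\rk\cM\ge0$ and $\deg\cM$, both additive in exact sequences. A nonzero sheaf of rank zero has positive degree. The sheaf $\cO(j):=\Delta_1\otimes_{K'}\cO_{Y'}(j)$ has rank $1$ and degree $j$. Its nonzero subsheaves have rank $1$, because $D'$ is free over $K'[u,v]$.

Let $\cT$ consist of the sheaves all of whose nonzero quotients have positive degree, and let $\cF$ consist of the sheaves with no nonzero subsheaf in $\cT$. The class $\cT$ is closed under quotients and extensions and the category is Noetherian, so $(\cT,\cF)$ is a torsion pair. We have $\cO\in\cF$, and $\cO(j)\in\cT$ for $j\ge1$.

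A sheaf in $\cF$ has degree at most zero. Otherwise choose a subsheaf of positive degree whose rank is minimal. It is not in $\cT$, so it has a nonzero quotient of degree at most zero, necessarily of positive rank. The kernel has positive degree and smaller rank, a contradiction.

Let $\cB$ be the tilt at this torsion pair \cite[Chapter I, \S2]{HRS}. It is the abelian category of the objects of the bounded derived category with $H^{-1}\in\cF$, $H^0\in\cT$ and no other cohomology. The function $\deg H^0-\deg H^{-1}$ is additive on $\cB$ and takes nonnegative integer values. The objects of degree zero therefore form a Serre subcategory. In the quotient $\overline\cB$ by this subcategory, every object of degree one is simple. By Schur's lemma,
$$\Delta':=\mathrm{End}_{\overline\cB}(\cO(1))^{\mathrm{op}}$$
is a division $K'$-algebra. It contains $\Delta_1$, which acts on $\cO(1)$ by right multiplication.

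The monomials $\ell^\alpha$ of degree $j\ge0$ in $\ell_1,\ell_2$ give an exact sequence of sheaves
$$0\longrightarrow\cO^{\,j}\longrightarrow\cO(1)^{j+1}\longrightarrow\cO(j+1)\longrightarrow0,$$
pulled back from $\PP^1$. In $\cB$ the map $\cO(1)^{j+1}\to\cO(j+1)$ is thus a monomorphism with cokernel $\cO[1]^j$, which has degree zero. So it is an isomorphism in $\overline\cB$. Hence an element $s\in D'_j$, viewed as a morphism $\cO(1)\to\cO(j+1)$, can be written uniquely as $\sum\ell^\alpha\circ s_\alpha$ with $s_\alpha\in\Delta'$. Put $\phi(s):=\sum s_\alpha\ell^\alpha$. Multiplication by $s$ commutes with $\ell_1$ and $\ell_2$, so
$$s's=\sum_\beta\ell^\beta\circ s\circ s'_\beta=\sum_{\alpha,\beta}\ell^{\alpha+\beta}\circ s_\alpha\circ s'_\beta .$$
Thus $\phi$ is a homomorphism. Multiplication by $s$ also commutes with right multiplication by $\Delta_1$. By uniqueness so do the $s_\alpha$, which proves (a).

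\textbf{Step 3: Hilbert polynomials.} The functor $\mathrm{Hom}_{\overline\cB}(\cO(1),-)$ identifies the finite sums of copies of the simple object $\cO(1)$ with the finite-dimensional $\Delta'$-spaces. It takes degree to dimension.

Let $Q$ be the multigraded coordinate ring of $X$. A finitely generated graded $\Delta'\otimes_KQ$-module $M$ is the quotient of $\Delta'\otimes_K\mathbf F$, for a free $Q$-module $\mathbf F$ of finite rank, by finitely many homogeneous elements. Let their degrees be $\beta_i$. The $i$-th element spans a subobject of $\cO(1)\otimes_K\mathbf F_{\beta_i}$ in $\overline\cB$, which we lift to a subobject $\mathcal E_i$ in $\cB$. For each multidegree $\beta$, let $\mathcal I_\beta$ be the image in $\cB$ of
$$\bigoplus_i\mathcal E_i\otimes_KQ_{\beta-\beta_i}\longrightarrow\cO(1)\otimes_K\mathbf F_\beta .$$
The quotient functor is exact, so $\dim M_\beta=\deg(\cO(1)\otimes_K\mathbf F_\beta)-\deg\mathcal I_\beta$.

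On $\cB$ the functor $H^{-1}$ is left exact, so $\mathcal E_i$ and $\mathcal I_\beta$ are sheaves. The functor $H^0$ is right exact, so the above sum maps onto $\mathcal I_\beta$ as a sheaf. Hence $\bigoplus_\beta\mathcal I_\beta$ is a finitely generated graded $\cO\otimes_KQ$-module, and it defines a $\Delta_1$-sheaf on $Y'\times X$. So does $\cO(1)\otimes_K\mathbf F$. The Hilbert polynomial of $M$ therefore lies in $b^{2-b}\,\partial\,\cH(\Delta_1,Y'\times X)$, and (b) follows from \eqref{eq:cover}.
\end{proof}

\begin{remark}
Step 2 is a categorical form of universal localization at a rank function, in the sense of Cohn and Schofield \cite{S}.
\end{remark}

\section{A tree of plane curves}

The slices of a complete intersection will be defined with the help of additional quadrics. The following class is therefore suited to induction.

\begin{definition}
A \emph{system of type $(d_1,\dots,d_m)$} over $K$ consists of a finite-dimensional $K$-space $U$, an element $x_0\in U$ and a homogeneous ideal $J\subset\Sym U$ such that
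\begin{enumerate}
\item[(a)] $J$ is generated by forms of degree one or two, together with forms $f_1,\dots,f_m$ of degrees $d_1,\dots,d_m$;
\item[(b)] $\Sym U/(J,x_0)$ is finite-dimensional.
\end{enumerate}
Its \emph{algebra} is the finite $K$-algebra $A:=\Sym U/(J,x_0-1)$.
\end{definition}

In this section we fix such a system with $m\ge1$ and $A\ne0$, and a division $K$-algebra $\Delta$ with $\cH(\Delta,A)\subset n\ZZ$. Then $A\neq K$, so $\dim U\ge2$. Put $b:=d_m$ and note that $J$ is generated in degrees at most $b$.

Let $K_1:=K(\eta_1,\dots,\eta_b)$ be a rational function field and let $K_0\subset K_1$ be the field of symmetric functions. Put $\Delta_0:=\Delta_{K_0}$. By Lemma \ref{lem:rational},
\begin{equation}\label{eq:start}
\begin{gathered}
\cH(\Delta_0,K_0\otimes_KA)\subset n\ZZ,\qquad\cH(\Delta_0,K_1)\subset b!\,\ZZ,\\
\cH(\Delta_0,K_1\otimes_KA)\subset b!\,n\ZZ.
\end{gathered}
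\end{equation}
We extend $U$ and $J$ to $K_0$ without changing their names. With a new variable $t$, put
$$\psi:=\prod_{i=1}^b(t-\eta_ix_0)\in K_0[x_0,t].$$

Since $K_0$ is infinite and $b!$ is invertible, the $b$-th powers of the elements of any nonempty Zariski open subset of $U$ span $\Sym^bU$. So there is a finite set $\Sigma\subset U$ of pairwise non-proportional forms such that $x_0\in\Sigma$, no element of $\Sigma$ vanishes at a point of $\Spec(K_0\otimes_KA)$, and $\{u^b:u\in\Sigma\}$ spans $\Sym^bU$. In particular, $|\Sigma|\ge3$ and $\Sigma$ spans $U$.

\begin{notation}\
\begin{enumerate}
\item[(a)] Fix a tree whose inner vertices have valency three and whose leaves are the two-element subsets of $\Sigma$ together with the pair $\{x_0,t\}$. The last leaf is the \emph{root}, and all edges are directed towards it. Let $s$ be the number of vertices, so that there are $s-1$ edges.
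\item[(b)] Let $\Theta$ be the $K_0$-space of tuples $(g_v)$, indexed by the leaves, where $g_v$ is a binary form of degree $b$ in the pair $v$ and
$$\sum_vg_v\in J_b\oplus K_0\psi.$$
For an inner vertex put $g_v:=0$.
\item[(c)] To each edge $e$ attach a variable $z_e$ and a parameter $c_e$. Let $S$ be the affine space of all $((g_v),(c_e))\in\Theta\times K_0^{s-1}$. Put $K_2:=K_0(S)$ and $\Delta_2:=(\Delta_0)_{K_2}$.
\item[(d)] For each vertex $v$ define the ternary form
$$\Phi_v:=g_v+\sum_{e\text{ into }v}c_ez_e^b-\sum_{e\text{ out of }v}c_ez_e^b.$$
At the generic point of $S$ it defines a plane curve $Y_v$ over $K_2$. Each $Y_v$ lies in its own copy of $\PP^2$, and $\mathbf Y:=\prod_vY_v\subset(\PP^2)^s$.
\item[(e)] The \emph{output} of the root is $t$. The output of any other vertex is the variable of its outgoing edge. The other two variables of $\Phi_v$ are its \emph{inputs}.
\end{enumerate}
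\end{notation}

The sum map $\Theta\to J_b\oplus K_0\psi$ is onto. Hence, at the generic point of $S$,
\begin{equation}\label{eq:sum}
\sum_v\Phi_v=h+a\psi,
\end{equation}
where $a\in K_2^*$ and $h$ is a generic element of $J_b$.

If two leaves share an element $u\in\Sigma$, then placing $u^b$ at one, $-u^b$ at the other and $0$ elsewhere gives an element of $\Theta$. So at a leaf $\{u,u'\}\subset\Sigma$ the form $g_v$ takes the separable value $u^b+u'^b$. At the root it takes the separable value $\psi$. It follows that every $Y_v$ is cyclic of degree $b$. The $b$-th power of the output occurs in $\Phi_v$, so the inputs have no common zero on $Y_v$.

For a point $y=(y_v)$ of $(\PP^2)^s$, the values $\Phi_v(y_v)$ are $s$ linear functions on $S$. We call $y$ \emph{degenerate} if they are linearly dependent. This is a closed condition.

\begin{lemma}\label{lem:degenerate}
There are only finitely many degenerate points on $\mathbf Y$. The residue field of each contains a residue field $\kappa$ of $K_0\otimes_KA$ and a purely transcendental extension $\kappa'$ of $\kappa$, with $K_2\subset\kappa'$ and $[\kappa':K_2]=b^{s-1}[\kappa:K_0]$.
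\end{lemma}

\begin{proof}
Let $y\in\mathbf Y$ be degenerate, with residue field $k(y)$. Choose homogeneous coordinates in $k(y)$ and a nontrivial relation $\sum\lambda_v\Phi_v(y_v)=0$ between linear functions on $S$. The coefficient of $c_e$ shows that
$$\omega_e:=\lambda_vz_e(y_v)^b$$
has the same value at both ends $v$ of $e$. Moreover, $\sum\lambda_vg_v(y_v)$ vanishes on $\Theta$, which contains the kernel of the sum map. So there is a linear functional $w$ on $\Sym^bU+\Sym^b\langle x_0,t\rangle$, with values in $k(y)$, such that
\begin{equation}\label{eq:w}
w(J_b)=0,\qquad w(\psi)=0,\qquad w(g)=\lambda_v\,g(y_v)
\end{equation}
for every leaf $v$ and every binary form $g$ of degree $b$ in the pair $v$.

Suppose that $w$ vanishes on $\Sym^bU$. Then $w(x_0^b)=w(\psi)=0$. Applying \eqref{eq:w} at the root, we get $w=0$.

We next use that $y$ lies on $\mathbf Y$. From now on $g_v$ and $c_e$ have their generic values. Let $G_e$ be the sum of the $g_v$ over the vertices that $e$ separates from the root. Adding the equations $\lambda_v\Phi_v(y_v)=0$ over these vertices gives
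\begin{equation}\label{eq:omega}
c_e\,\omega_e=w(G_e).
\end{equation}
If $w=0$, then all $\omega_e$ vanish. In that case $\lambda_v$ annihilates all three coordinates of $y_v$ for every $v$, which is impossible. We conclude that $w(u^b)\ne0$ for some $u\in\Sigma$.

Define a linear function on $U$ by $p(u'):=w(u^{b-1}u')/w(u^b)$. By \eqref{eq:w} for the leaves $\{u,u'\}$, we have $w(u'^b)=w(u^b)\,p(u')^b$ for all $u'\in\Sigma$. So on $\Sym^bU$ the functional $w$ is a nonzero multiple of evaluation at $p$. Since $J$ is generated in degrees at most $b$, the point $p$ is a zero of $J$, and hence $x_0(p)\ne0$. After rescaling $p$ and the $\lambda_v$, we may assume that $x_0(p)=1$ and that $w$ is evaluation at $p$ on $\Sym^bU$. The coordinates of $p$ generate a residue field $\kappa\subset k(y)$ of $K_0\otimes_KA$.

For each edge $e$ there are two leaves on opposite sides of $e$ that share an element of $\Sigma$. This element does not vanish at $p$. So $G_e(p)$ is the generic value of a nonzero linear function on $\kappa\otimes_{K_0}\Theta$, and \eqref{eq:omega} gives $\omega_e\ne0$. In particular, all $\lambda_v$ are nonzero.

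At the root we have $\lambda_vx_0(y_v)^b=1$, so $\lambda_v$ is a $b$-th power in $k(y)$. Moving along the edges, we see that all $\lambda_v$ are $b$-th powers. We may therefore rescale the coordinates of the $y_v$ so that all $\lambda_v=1$. Then each coordinate $u'\in\Sigma$ is a $b$-th root of $u'(p)^b$, each $z_e$ is a $b$-th root of $G_e(p)/c_e$, and $t/x_0$ is a root of $\psi(1,t)$. As there are finitely many $p$, there are finitely many $y$.

Finally, choose $\theta_e\in k(y)$ with $\theta_e^b=G_e(p)/c_e$, and let $\kappa'$ be generated over $\kappa(\Theta)$ by the $\theta_e$. The elements $G_e(p)/c_e$ are algebraically independent over $\kappa(\Theta)$ and generate $\kappa(S)$. So $\kappa'$ has the stated properties.
\end{proof}

Let $\Lambda_v$ be the group $\Lambda$, written in the variable that belongs to $Y_v$. A product of groups of polynomials means the group generated by the products of their elements. For a finite commutative $K_0$-algebra $T$, put
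$$\Omega(T):=\cH(\Delta_0,T)+\tfrac1b\,\cH(\Delta_0,T\otimes_KA).$$
Since $b$ divides $n$, we have $\Omega(K_0)=\ZZ$ by \eqref{eq:start}.

\begin{lemma}\label{lem:product}
For every such $T$ we have $\cH(\Delta_2,\mathbf Y\times\Spec T)\subset\Omega(T)\prod_v\Lambda_v$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset S\times(\PP^2)^s$ be defined by the equations $\Phi_v=0$. Its generic fibre over $S$ is $\mathbf Y$. Over the open set of non-degenerate points of $(\PP^2)^s$, it is a vector bundle. By Proposition \ref{prop:G}, the group $G^{\Delta_2}(\mathbf Y\times\Spec T)$ is therefore generated by classes of two kinds.

Those of the first kind come from $N\otimes_{K_0}\cO_{\mathcal X}(\alpha)$, where $N$ is a $\Delta_0\otimes_{K_0}T$-module. Their Hilbert polynomials $\dim N\cdot\prod_vP(j_v+\alpha_v)$ lie in $\cH(\Delta_0,T)\prod_v\Lambda_v$.

Those of the second kind are modules over $\Delta_2\otimes_{K_2}k(y)\otimes_{K_0}T$, with $y$ degenerate. By Lemmas \ref{lem:degenerate} and \ref{lem:rational}, their dimensions lie in
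$$b^{s-1}\,\cH(\Delta_0,\kappa\otimes_{K_0}T)\subset b^s\cdot\tfrac1b\,\cH(\Delta_0,T\otimes_KA).$$
Since $b^s\in\prod_v\Lambda_v$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $N$ be a finite-dimensional $\Delta\otimes_KA$-module. There are a field $K'\supset K_2$, a division $K'$-algebra $\Delta'\supset\Delta_2$, a quadratic cover $B$ of $K'\otimes\Sym U$ and an element $t\in B_1$ with the following properties.
\begin{enumerate}
\item[(a)] The relation $h+a\psi=0$ holds in $B$.
\item[(b)] The action of $K'\otimes\Sym U$ on $\Delta'\otimes_\Delta N$ extends to a $\Delta'$-linear action of $B$, and $B_1(\Delta'\otimes_\Delta V)\subset U(\Delta'\otimes_\Delta V)$ for every $\Delta$-subspace $V\subset N$.
\item[(c)] $\cH(\Delta',T)\subset\Omega(T)$ for every finite commutative $K_0$-algebra $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from $K_2$, $\Delta_2$ and $B=K_2\otimes\Sym U$, and treat the vertices one at a time, the tail of each edge before its head. Let $\Delta_*$ be the current division algebra and put $N_*:=\Delta_*\otimes_\Delta N$. We maintain property (b) and the inclusion
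\begin{equation}\label{eq:invariant}
\cH\Bigl(\Delta_*,\prod_vY_v\times\Spec T\Bigr)\subset\Omega(T)\prod_v\Lambda_v\qquad\text{for all }T,
\end{equation}
where $v$ runs through the untreated vertices. At the start this is Lemma \ref{lem:product}.

Let $v$ be the next vertex. Its inputs $\ell_1,\ell_2$ are already elements of $B_1$. Apply \eqref{eq:invariant} with $T=K_0$ to sheaves pulled back from $Y_v$. Since $P$ is part of a basis of $\Lambda$, we get $\cH(\Delta_*,Y_v)\subset\Lambda$. So Proposition \ref{prop:curve} applies to $Y_v$ over the current field, and gives $K'$, $\Delta'$, $D'$ and $\phi$. Its part (b) yields \eqref{eq:invariant} for $\Delta'$ with $v$ removed.

Replace $B$ by $(K'\otimes B)\otimes_{K'[\ell_1,\ell_2]}D'$. This is again a quadratic cover. It contains the output of $v$, and $\Phi_v=0$ holds in it. An element $f\in D'$ with $\phi(f)=\sum f_\alpha\ell^\alpha$ acts on $\Delta'\otimes_{\Delta_*}N_*$ by
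$$f(\delta\otimes y):=\sum_\alpha\delta f_\alpha\otimes\ell^\alpha y.$$
This is well defined because the $f_\alpha$ commute with $\Delta_*$. It is a $\Delta'$-linear action of the commutative ring $D'$, it commutes with the old $B$, and it agrees with the old action on $\ell_1$ and $\ell_2$. The formula for $f$ of degree one shows that (b) is preserved.

After the root has been treated, \eqref{eq:invariant} is (c), and \eqref{eq:sum} gives (a).
\end{proof}

\section{A linear version of a theorem of Bollob\'as and Leader}

We first recall the isoperimetric problem in a grid.

\begin{notation}\
\begin{enumerate}
\item[(a)] $F:=\{0,\dots,d_1-1\}\times\dots\times\{0,\dots,d_m-1\}$. Two points are adjacent if they differ by $1$ in one coordinate and agree in the others.
\item[(b)] For $X\subset F$, the set $\nabla X$ consists of $X$ and all points adjacent to it.
\item[(c)] For $a\in F$ put $|a|:=\sum a_i$, $\wt(a):=\sum a_in_i$ and $\sigma(a):=|a|n-\wt(a)$.
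\item[(d)] For $e\in\ZZ$ put $I(e):=\{a\in F:\sigma(a)\le e\}$. These sets are the \emph{initial segments}.
\item[(e)] For $0\le r\le n$ put $\nu(r):=|\nabla I|$, where $I$ is the initial segment of size $r$.
\end{enumerate}
\end{notation}

The map $\wt$ is an increasing bijection from $F$, ordered lexicographically, onto $\{0,\dots,n-1\}$. Hence $\sigma(a)<\sigma(c)$ if and only if either $|a|<|c|$, or $|a|=|c|$ and $a>_{lex}c$. This is the simplicial order. The function $\nu$ is nondecreasing. The next theorem is due to Harper \cite{H} when all $d_i=2$.

\begin{theorem}[Moghadam \cite{M}, Bollob\'as--Leader \cite{BL}]\label{thm:BL}
For every $X\subset F$ we have $|\nabla X|\ge\nu(|X|)$.
\end{theorem}

The following lemma is close to \cite[Lemma 4.2]{BD}. It shows in particular that $\nabla$ takes initial segments to initial segments.

\begin{lemma}\label{lem:segment}
For $a\in F$ and $i\ge0$ we have $\nabla^iI(\sigma(a))=I(\sigma(a)+in)$.
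\end{lemma}

\begin{proof}
The values of $\sigma$ at adjacent points differ by less than $n$, which gives one inclusion. Conversely, let $\sigma(a)<\sigma(c)\le\sigma(a)+in$. Then $|a|\le|c|\le|a|+i$.

If $c<_{lex}a$, then $a\ne0$ and $|c|<|a|+i$. In at most $i$ steps we can descend from $c$ to a point with coordinate sum $|a|-1$, and this lies in $I(\sigma(a))$.

If $c\ge_{lex}a$, decrease the last nonzero coordinate of $c$ repeatedly until a point $c'$ with $|c'|=|a|$ is reached. Let $k$ be the first index with $c_k>a_k$. Then $c'_j=a_j$ for $j<k$, and $c'_k=\min\{c_k,\,a_k+\dots+a_m\}$. So either $c'_k>a_k$ or $c'=a$. In both cases $c'\in I(\sigma(a))$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $(U,x_0,J)$ be a system of type $(d_1,\dots,d_m)$ over $K$, with algebra $A$. Let $\Delta$ be a division $K$-algebra with $\cH(\Delta,A)\subset n\ZZ$, and let $N$ be a $\Delta\otimes_KA$-module of dimension $n$. Then every $\Delta$-subspace $V\subset N$ satisfies
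$$\dim UV\ge\nu(\dim V).$$
\end{theorem}

\begin{proof}
Put $W:=UV$, which contains $x_0V=V$. We use induction on $m$. For $m=0$ we have $n=1$ and $\nu(r)=r$, so there is nothing to prove. Let $m\ge1$ and apply Proposition \ref{prop:tree}.

\textbf{Step 1: The slices.} The ring $\Delta'':=\Delta'\otimes_{K_0}K_1$ has dimension $b!$ over $\Delta'$. By \eqref{eq:start} we have $\Omega(K_1)\subset b!\,\ZZ$, so $\Delta''$ has no proper nonzero left ideal. It is therefore a division algebra over the field $K'':=K'\otimes_{K_0}K_1$. Likewise $\Omega(K_1\otimes_KA)\subset b!\,(n/b)\ZZ$, which gives
\begin{equation}\label{eq:drop}
\cH(\Delta'',A)\subset(n/b)\ZZ.
\end{equation}

Let $N''$, $V''$ and $W''$ be obtained from $N$, $V$ and $W$ by applying $\Delta''\otimes_\Delta-$. This does not change dimensions. The element $h$ acts as zero on $N''$, so $\prod_i(t-\eta_i)$ acts as zero as well. Thus
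$$N''=N_1\oplus\dots\oplus N_b,$$
where $t$ acts on $N_i$ by $\eta_i$. The symmetric group acts semilinearly on $N''$ through the factor $K_1$. It commutes with $t$, preserves $V''$, and permutes the $N_i$ as it permutes the $\eta_i$. In particular, $\dim N_i=n/b$.

Write $K''\otimes_{K'}B=\Sym U''/Q$, where $U''$ is spanned by $U$ and the adjoined variables, and $Q$ is generated in degrees at most two. We represent $t$ by an element of $U''$. Let $J_i\subset\Sym U''$ be generated by $Q$, by $t-\eta_ix_0$, and by the given generators of $J$ other than $f_m$. Then $J_i$ contains $\psi$, and hence $h$. Either $f_m$ lies in the ideal of the other generators of $J$, or the generic element $h$ is a nonzero multiple of $f_m$ modulo that ideal. In both cases $J\subset J_i$.

Since $B$ is finite over $K'\otimes\Sym U$, it follows that $(U'',x_0,J_i)$ is a system of type $(d_1,\dots,d_{m-1})$ over $K''$. Its algebra $A_i$ is an $A$-algebra, so $\cH(\Delta'',A_i)\subset(n/b)\ZZ$ by \eqref{eq:drop}. The space $N_i$ is an $A_i$-module, and the induction hypothesis applies to it. We write $\nu'$ for the function $\nu$ of the smaller grid.

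\textbf{Step 2: The inequality.} Let $V_i$ be the projection to $N_i$ of $V''\cap(N_i\oplus\dots\oplus N_b)$, and define $W_i$ in the same way. Their dimensions $v_i$ and $w_i$ satisfy $\sum v_i=\dim V$ and $\sum w_i=\dim W$. The space $U''$ preserves each $N_i$ and maps $V''$ into $W''$. So $U''V_i\subset W_i$, and $w_i\ge\nu'(v_i)$ by induction.

For $i\ge2$, let $V_i^+$ be the projection to $N_i$ of $V''\cap(N_{i-1}\oplus\dots\oplus N_b)$. It contains $V_i$. The transposition of $\eta_{i-1}$ and $\eta_i$ maps $V_{i-1}$ onto $V_i^+$, so $\dim V_i^+=v_{i-1}$. The element $t-\eta_{i-1}x_0\in U''$ kills $N_{i-1}$ and acts on $N_i$ by a nonzero central scalar, so $V_i^+\subset W_i$. With $v_0:=0$, we have shown that
$$v_1\ge\dots\ge v_b\qquad\text{and}\qquad w_i\ge\max\{\nu'(v_i),\,v_{i-1}\}.$$

Let $X\subset F$ be the set whose layer $a_m=i-1$ is the initial segment of size $v_i$ of the smaller grid. By Lemma \ref{lem:segment}, the same layer of $\nabla X$ is a union of initial segments of sizes $\nu'(v_i)$, $v_{i-1}$ and $v_{i+1}$, where $v_{b+1}:=0$. Since $v_{i+1}\le v_i\le\nu'(v_i)$, this union has at most $w_i$ elements. Theorem \ref{thm:BL} now gives
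\[\dim W\ge|\nabla X|\ge\nu(|X|)=\nu(\dim V).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:field}
Let $f_1,\dots,f_m\in K[x_1,\dots,x_m]$ have degrees $d_1,\dots,d_m$. Suppose that their leading forms are a regular sequence and that $E=K[x_1,\dots,x_m]/(f_1,\dots,f_m)$ is a field. Then every $K$-subspace $V\subset E$ satisfies
$$\dim(V+x_1V+\dots+x_mV)\ge\nu(\dim V).$$
\end{corollary}

\begin{proof}
Homogenizing the $f_i$ gives a system with algebra $E$. By B\'ezout's theorem $[E:K]=n$, so $\cH(K,E)=n\ZZ$. Apply Theorem \ref{thm:iso} with $\Delta=K$ and $N=E$.
\end{proof}

\begin{remark}
Equality holds when $f_i=x_i^{d_i}-c_i$ and $V$ is spanned by the monomials of an initial segment. If $E$ is not a field, any proper nonzero ideal violates the inequality.
\end{remark}

\section{Answer to Question \ref{q:main}}

We first derive an upper bound from Corollary \ref{cor:field}, and then construct a smooth curve that attains it. For $e\in\ZZ$ put
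$$H(e):=|\{\sigma\in\Gamma:\sigma\le e\}|,$$
so that $H(e)\ge r$ if and only if $e\ge\sigma_r$. The degree of a torsion-free sheaf $\cL$ of rank one on $C$ is $\chi(\cL)-\chi(\cO_C)$.

\begin{lemma}\label{lem:semigroup}
The elements of $\Gamma$ are the numbers $\sigma(a)+jn$ with $a\in F$ and $j\ge0$, and this representation is unique. Consequently $\Gamma$ contains all large integers, $H(e)-H(e-n)=|I(e)|$, and $H(dn)=\dim R_d$.
\end{lemma}

\begin{proof}
We have $\sigma(a)=\sum a_i(n-n_i)\in\Gamma$. Conversely, the relations
$$d_i(n-n_i)=(d_i-1)n+(n-n_{i-1}),$$
used for $i=m,\dots,1$, bring every element of $\Gamma$ into the stated form. The numbers $\sigma(a)$ represent each residue class modulo $n$ exactly once. This gives uniqueness and the first two consequences. Finally, $\sigma(a)+jn\le dn$ if and only if $|a|+j\le d$. The number of such pairs $(a,j)$ is the coefficient of $z^d$ in $\sum_{a\in F}z^{|a|}/(1-z)^2$, which is the Hilbert series of $R$.
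\end{proof}

\begin{proposition}\label{prop:upper}
Every torsion-free sheaf $\cL$ of rank one on $C$ satisfies $h^0(\cL)\le H(\deg\cL)$.
\end{proposition}

\begin{proof}
Choose coordinates $x_0,x_1,\dots,x_m,y$ such that $x_0$ and $y$ have no common zero on $C$. They define a finite morphism $\pi:C\to\PP^1$ of degree $n$. Setting $x_0=1$ in the equations of $C$ presents its function field $E$ over $K=\FF(y)$ as in Corollary \ref{cor:field}.

Identify the generic stalk of $\cL$ with $E$. Dividing by $x_0^j$, regard $H^0(\cL(j))$ as a subset of $E$, and let $V_j$ be its $K$-span. Since $\pi_*\cL$ is a direct sum of line bundles on $\PP^1$, we have
$$v_j:=\dim_KV_j=h^0(\cL(j))-h^0(\cL(j-1)).$$
Clearly $V_{j+1}\supset V_j+x_1V_j+\dots+x_mV_j$. Hence $v_{j+1}\ge\nu(v_j)$ for all $j\in\ZZ$.

Put $e:=\deg\cL$ and $u_j:=|I(e+jn)|$. Then
$$\sum_{j\le k}v_j=h^0(\cL(k))\qquad\text{and}\qquad\sum_{j\le k}u_j=H(e+kn).$$
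For large $k$ both sums equal $\dim R_k+e$, by Lemma \ref{lem:semigroup}. Suppose that $h^0(\cL)>H(e)$. Then there are indices $j\le0<k$ with $v_j>u_j$ and $v_k<u_k$.

Let $a\in F$ be the last element of the initial segment of size $v_j$. Since $v_j>u_j$, we have $\sigma(a)>e+jn$. By the monotonicity of $\nu$ and Lemma \ref{lem:segment},
$$v_k\ge\nu^{\,k-j}(v_j)=|I(\sigma(a)+(k-j)n)|\ge|I(e+kn)|=u_k,$$
where $\nu^{\,k-j}$ is the iterate of $\nu$. This is a contradiction.
\end{proof}

The extremal curves are obtained by prescribing a cartesian product as a hyperplane section. The forms $f_c$ below are the homogenizations of the polynomials in \cite[Definition 4.4]{BD}.

\begin{definition}
Choose sets $A_i=\{\gamma_{i,0},\dots,\gamma_{i,d_i-1}\}\subset\FF$ of size $d_i$, and regard $\cA=A_1\times\dots\times A_m$ as a subset of $\{x_0=0,\ y=1\}\subset\PP^{m+1}$. Let $C_\cA$ be defined by
$$\prod_{j=0}^{d_i-1}(x_i-\gamma_{i,j}y)=x_0h_i\qquad(i=1,\dots,m),$$
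where $h_i$ is a general form of degree $d_i-1$. For $c\in F$, put
$$P_c:=(\gamma_{1,c_1},\dots,\gamma_{m,c_m})\in\cA\qquad\text{and}\qquad f_c:=\prod_{i=1}^m\prod_{j<c_i}(x_i-\gamma_{i,j}y).$$
\end{definition}

The section of $C_\cA$ by $x_0=0$ is the reduced scheme $\cA$, so $C_\cA$ is a curve that is smooth along $\cA$. It is smooth elsewhere by Bertini's theorem. Being a complete intersection it is connected, and hence integral.

\begin{proposition}\label{prop:sharp}
For every $M\ge0$ there is a set $Z$ of $M$ distinct points of $C_\cA$ such that, for all $d$, the elements of $R_d$ vanishing on $Z$ form a space of dimension $H(dn-M)$.
\end{proposition}

\begin{proof}
Write $M=qn+\wt(a)$ with $q\ge0$ and $a\in F$. The set $Z_0:=\{P_c:c<_{lex}a\}$ has $\wt(a)$ elements. Choose a form $g$ of degree $q$ with $qn$ distinct zeros on $C_\cA\setminus\cA$, and let $Z$ consist of these zeros and $Z_0$.

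We have $R/(x_0,y)=\FF[x_1,\dots,x_m]/(x_1^{d_1},\dots,x_m^{d_m})$, and $R$ is free over $\FF[x_0,y]$. So the products $x_0^iy^jf_c$ form a basis of $R$. Such a product vanishes on $Z_0$ if $i\ge1$. It also does so if $c\ge_{lex}a$, because $f_c(P_{c'})\ne0$ forces $c'\ge c$ in every coordinate.

To a product of degree $d-q$ assign the number
$$\sigma(c)+jn=(d-q-i)n-\wt(c).$$
By Lemma \ref{lem:semigroup}, this is a bijection onto the elements of $\Gamma$ that are at most $(d-q)n$. The number is at most $dn-M$ exactly when $i\ge1$ or $c\ge_{lex}a$. Multiplying these products by $g$, we obtain $H(dn-M)$ independent elements of $R_d$ that vanish on $Z$. By Proposition \ref{prop:upper} there are no more.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be an integral complete intersection curve of type $(d_1,\dots,d_m)$ over an algebraically closed field of characteristic zero or larger than $d_m$, and let $\Gamma=\{\sigma_1<\sigma_2<\cdots\}$ be the semigroup \eqref{eq:Gamma}.
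\begin{enumerate}
\item[(a)] Every torsion-free sheaf $\cL$ of rank one and degree $e$ on $C$ satisfies
$$h^0(\cL)\le|\{\sigma\in\Gamma:\sigma\le e\}|.$$
\item[(b)] Any $r$ linearly independent elements of $R_d$ have at most $dn-\sigma_r$ common zeros on $C$, counted with multiplicity.
\end{enumerate}
On the smooth curve $C_\cA$, the bound in (a) is attained for every $e$, and the bound in (b) is attained with distinct zeros for every $d$ and every $r\le\dim R_d$.
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{prop:upper}. For (b), let $Z$ be the scheme of common zeros and apply (a) to its twisted ideal sheaf $\mathcal I_Z(d)$, which has degree $dn-\operatorname{length}Z$. Sharpness follows from Proposition \ref{prop:sharp}. For (a) take $d$ large and $M=dn-e$. For (b) take $M=dn-\sigma_r$, which is nonnegative since $r\le H(dn)$.
\end{proof}

For $m=1$ this is the theorem of Noether and Hartshorne. The value $\sigma_2=(d_1-1)d_2\cdots d_m$ is Lazarsfeld's bound, which is thereby extended to singular curves. Castelnuovo's method turns the theorem into a genus bound.

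\begin{corollary}
A curve $X$ of degree $M$ on an integral complete intersection surface of type $(d_1,\dots,d_m)$ has arithmetic genus
$$p_a(X)\le\sum_{j\ge1}\bigl(M-H(jn)+H(jn-M)\bigr).$$
For every $M\geq1$, equality holds for a union of lines on the cone over $C_\cA$.
\end{corollary}

\begin{proof}
A general hyperplane section $Z$ of $X$ lies on an integral complete intersection curve of the same type. By Theorem \ref{thm:main}, its Hilbert function satisfies $h_Z(j)\ge H(jn)-H(jn-M)$. Summing the inequalities $h_X(j)-h_X(j-1)\ge h_Z(j)$ gives $p_a(X)\le\sum_{j\ge1}(M-h_Z(j))$. All these inequalities are equalities for the cone over the set $Z$ of Proposition \ref{prop:sharp}.
\end{proof}

\section{Codes on complete intersection curves and their higher weights}

Let $\FF_q$ be a finite field of characteristic larger than $d_m$. The $r$-th generalized Hamming weight $\delta_r$ of a linear code is the least size of the support of an $r$-dimensional subcode.

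Let $C$ be a smooth complete intersection curve of type $(d_1,\dots,d_m)$ over $\FF_q$. Let $D$ be a sum of $N$ distinct rational points of $C$, and let $G$ be a divisor of degree less than $N$ whose support avoids $D$. Evaluating the Riemann--Roch space $L(G)$ at the points of $D$ gives the algebraic geometry code $C_L(D,G)$. Its weights are bounded in terms of the gonality sequence \cite{YKS,Mu}, and Theorem \ref{thm:main} makes this bound explicit.

\begin{corollary}
For $1\le r\le\dim L(G)$ we have $\delta_r(C_L(D,G))\ge N-\deg G+\sigma_r$.
\end{corollary}

\begin{proof}
If an $r$-dimensional subcode vanishes at the points of a divisor $Z\le D$, then $\dim L(G-Z)\ge r$. Theorem \ref{thm:main}, applied over the algebraic closure, gives $\deg G-\deg Z\ge\sigma_r$.
\end{proof}

Finally, in these characteristics we recover the weights of the affine cartesian code $AC_q(d,\cA)$. This code is obtained by evaluating the polynomials of degree at most $d$ on $\cA\subset\FF_q^m$.

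\begin{corollary}[Beelen--Datta \cite{BD}]
The generalized Hamming weights of $AC_q(d,\cA)$ are the numbers $\sigma-(d-1)n$, where $\sigma\in\Gamma$ and $(d-1)n<\sigma\le dn$. Equivalently, they are the numbers $n-\wt(a)$ with $a\in F$ and $|a|\le d$.
\end{corollary}

\begin{proof}
The two lists agree by Lemma \ref{lem:semigroup}. Let $a$ be the $r$-th element of $\{c\in F:|c|\le d\}$ in descending lexicographic order, and put $k:=\dim R_{d-1}$. Then $\sigma_{k+r}=dn-\wt(a)$.

Suppose that an $r$-dimensional subcode vanishes on $Z\subset\cA$. Together with $x_0R_{d-1}$, it gives $k+r$ independent forms of degree $d$ on $C_\cA$ that vanish on $Z$. Theorem \ref{thm:main} yields $|Z|\le\wt(a)$. Equality holds for the subcode spanned by the $f_c$ with $|c|\le d$ and $c\ge_{lex}a$.
\end{proof}

\begin{remark}
The hypothesis on the characteristic is used for the \'etale cover in Section 3, and in Section 4 for the choice of $\Sigma$ and the smoothness of the curves $Y_v$. The theorems of \cite{Ha} and \cite{BD} hold without it. We do not know whether Theorem \ref{thm:main} does.
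\end{remark}

\end{document}
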